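# A pigeonhole proof of the no-three-geodesics theorem for the directed landscape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Busani proved that, almost surely, no direction in the directed landscape carries three non-coalescing infinite geodesics. We give a short proof. To each small box in which a third geodesic is visible we attach a label in a bounded subset of $\mathbb R^3$. The labels are well separated, so there are few such boxes, and scale and shear invariance then give the theorem. The proof uses no line ensembles and no estimates on disjoint geodesics.

## 1. Introduction

The directed landscape [DOV] is a random continuous function $\mathcal L(p;q)$ of space-time points $p=(x,s)$ and $q=(y,t)$ with $s<t$. For a path $\gamma$, write $\gamma_t=(\gamma(t),t)$. A *ray*, or semi-infinite geodesic, is a continuous path $\gamma:[s_0,\infty)\to\mathbb R$ such that
$$\mathcal L(\gamma_r;\gamma_t)=\mathcal L(\gamma_r;\gamma_s)+\mathcal L(\gamma_s;\gamma_t)\qquad\text{for all } s_0\le r<s<t.$$
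It has *direction* $\xi$ if $\gamma(t)/t\to\xi$. Two rays *coalesce* if they agree at all large times.

Busani, Seppäläinen and Sorensen [BSS] constructed two coalescing families of rays in every direction $\xi$, the $\xi-$ and $\xi+$ *Busemann geodesics*. The families differ for a random countable dense set of directions. They left open whether any other rays exist. Busani answered this question.

**Theorem** (Busani [Bu]). *Almost surely, the following hold for all $\xi\in\mathbb R$ simultaneously.*

*(a) Every ray with direction $\xi$ is a $\xi-$ or a $\xi+$ Busemann geodesic.*

*(b) Among any three rays with direction $\xi$, with arbitrary starting points, two coalesce.*

Part (b) is the main result of [Bu], Theorem 1.5, and part (a) is Theorem 1.7 there. Bi-infinite geodesics need no separate treatment in (b), since their forward tails are rays.

### Previous proofs

Coupier [C] proved the no-three-geodesics property for exponential last-passage percolation, using TASEP.

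For the directed landscape, the only proof I know is Busani's, and it is the one that recent work cites [DP, RS]. It bounds the probability of three disjoint geodesics in a thin trapezoid. Its ingredients include geodesic fluctuation bounds, the absence of geodesic bubbles [Bh], the extended landscape and its Greene theorem [DZ], an estimate for three nearby disjoint geodesics [BGH], and a two-point near-touching estimate for the Airy line ensemble derived from [D].

Janjigian, Rassoul-Agha and Seppäläinen [JRS] recently found a much softer argument for the lattice corner growth model with general weights. They detect a third geodesic by a discrete Jacobian determinant, built from two monotone differences of Busemann functions and a geodesic selected from a countable dense family. They then apply a lattice Green's theorem and the ergodic theorem. Their theorems concern the lattice model.

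### What is new

The contribution of this paper is the proof. Cut a fixed box into $n^5$ cells, with width of order $n^{-2}$ and duration of order $n^{-3}$. Roughly, a cell is *bad* if some ray with direction in $(-1,1)$ loses order $1/n$ there against the Busemann functions of both directions $-1$ and $1$.

An elementary inequality (Lemma 2) lets us label the bad cells by points of a bounded subset of $\mathbb R^3$ that are order $1/n$ apart. Hence only $O(n^3)$ cells are bad (Proposition 3). A given cell is therefore bad with probability $o(1/n)$. After rescaling, this permits a union bound over $O(n)$ windows of directions.

Lemma 2 and Proposition 3 are the new steps, and they replace all the ingredients of [Bu] listed above. Because Lemma 2 compares different rays, the ray in each cell may be chosen arbitrarily. Unlike [JRS], we therefore need no countable family or selection rule for geodesics. Nor do we need Green's theorem or the ergodic theorem.

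The union bound over windows of directions is the first step of [Bu]. The two monotone differences in Lemma 1(b) also underlie [JRS], who likewise prove (a) first. Busemann functions of rays are classical, and were brought to first-passage percolation by Hoffman (see [H]).

## 2. Standard facts

We use only the following published facts. All of them predate [Bu], and none bounds the number of families of rays in an exceptional direction. The probability space is complete, and the pathwise statements hold on one event of probability one.

**(F1) The landscape** [DOV, Definition 10.1, Corollary 10.7, Lemma 13.2]. For points in increasing time order, $\mathcal L(p;z)\ge\mathcal L(p;q)+\mathcal L(q;z)$. If $Q$ is a compact subset of $\mathbb R\times(-\infty,T)$, then
$$\sup_{p\in Q}\mathcal L(p;y,T)/|y|\to-\infty\qquad\text{as }|y|\to\infty.\tag{1}$$
Geodesics exist between all time-ordered pairs of points. Swapping the tails of two crossing geodesics gives the usual quadrangle inequality: for $x<x'$ and $t<r$,
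$$y\mapsto\mathcal L(x',t;y,r)-\mathcal L(x,t;y,r)\quad\text{is nondecreasing}.\tag{2}$$

**(F2) Symmetries** [DOV, Lemma 10.2]. The law of $\mathcal L$ is invariant under space-time translations. For $n>0$ and $c\in\mathbb R$, the scaled and sheared fields
$$n\,\mathcal L(x/n^2,s/n^3;\,y/n^2,t/n^3),\qquad \mathcal L(x+cs,s;\,y+ct,t)+2c(y-x)+c^2(t-s)$$
also have the law of $\mathcal L$.

**(F3) Rational directions** ([RV]; see also [GZ] and [BSS, Theorems 5.1, 5.3, 5.5]). For every rational $\alpha$ there is a continuous function $W_\alpha:\mathbb R^2\to\mathbb R$ such that
$$W_\alpha(p)=\lim_{r\to\infty}\big[\mathcal L(p;y_r,r)-\mathcal L(0,0;y_r,r)\big]\qquad\text{whenever }y_r/r\to\alpha.\tag{3}$$
For fixed $t$, the process $x\mapsto W_\alpha(x,t)-W_\alpha(0,t)$ is a two-sided Brownian motion with diffusivity $\sqrt2$ and drift $2\alpha$.

**(F4) One-sided limits** [BSS, Theorem 5.1]. For every real $\xi$, the pointwise limits along rationals
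$$W_{\xi-}=\lim_{\alpha\uparrow\xi}W_\alpha,\qquad W_{\xi+}=\lim_{\beta\downarrow\xi}W_\beta$$
exist and are continuous. If $\theta$ is a rational number or one of the symbols $\xi\pm$, then
$$W_\theta(x,s)=\sup_y\big\{\mathcal L(x,s;y,t)+W_\theta(y,t)\big\}\qquad\text{for } s<t.\tag{4}$$

Our $W_\theta(p)$ is written $W_\theta(p;0,0)$ in [BSS]. By (2) and (3), $W_\beta-W_\alpha$ is nondecreasing on every horizontal line when $\alpha<\beta$. Hence so is $W_{\xi+}-W_{\xi-}$.

Define the *loss* of a ray $\gamma$ against $W_\theta$ during $[s,t]$ by
$$\ell_\theta(\gamma;s,t)=W_\theta(\gamma_s)-W_\theta(\gamma_t)-\mathcal L(\gamma_s;\gamma_t).$$
Losses are nonnegative by (4), and they add over adjacent time intervals.

A ray is a *$\theta$ Busemann geodesic* if all its losses against $W_\theta$ vanish, that is, if it follows maximizers in (4). This agrees with the definition in [BSS, Theorem 5.9 and Definition 5.10].

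**(F5) Coalescence** [BSS, Theorem 7.1(i)]. For every $\xi$, any two $\xi-$ Busemann geodesics coalesce, and so do any two $\xi+$ Busemann geodesics.

We use (F5) only to deduce (b) from (a).

## 3. Comparing two rays

**Lemma 1.** *Let $\gamma:[s_0,\infty)\to\mathbb R$ be a ray with direction $\xi$. There is a function $b_\gamma:\mathbb R\times[s_0,\infty)\to\mathbb R$ with the following properties.*

*(a) If $p$ is earlier than $q$, then $b_\gamma(p)\ge\mathcal L(p;q)+b_\gamma(q)$, with equality when both points lie on $\gamma$.*

*(b) For rational $\alpha<\xi<\beta$, on every horizontal line $b_\gamma-W_\alpha$ is nondecreasing and $b_\gamma-W_\beta$ is nonincreasing. The same holds with $\xi-,\xi+$ in place of $\alpha,\beta$.*

*Proof.* Put
$$b_\gamma(p)=\lim_{r\to\infty}\big[\mathcal L(p;\gamma_r)-\mathcal L(\gamma_{s_0};\gamma_r)\big].$$
By the reverse triangle inequality the bracket is nondecreasing in $r$, so the limit exists in $(-\infty,\infty]$. For $p$ on $\gamma$ the bracket is constant in $r$, so the limit is finite there.

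For large $r$ we have $\alpha r<\gamma(r)<\beta r$. By (2) and (3), for $x<x'$ every limit point of $\mathcal L(x',t;\gamma_r)-\mathcal L(x,t;\gamma_r)$ lies in
$$\big[\,W_\alpha(x',t)-W_\alpha(x,t),\ W_\beta(x',t)-W_\beta(x,t)\,\big].$$
Taking one of $x,x'$ equal to $\gamma(t)$ shows that $b_\gamma$ is finite everywhere. The same bounds give (b), and its last sentence follows by letting $\alpha\uparrow\xi$ and $\beta\downarrow\xi$.

Part (a) is the limit of $\mathcal L(p;\gamma_r)\ge\mathcal L(p;q)+\mathcal L(q;\gamma_r)$, which is an equality when $p$ and $q$ lie on $\gamma$. ∎

From now on let $D=W_1-W_{-1}$.

**Lemma 2.** *Let $\gamma$ and $\eta$ be rays with directions in $(-1,1)$, both defined at time $s$, and let $T>s$. Then for at least one $\theta\in\{-1,1\}$,*
$$\ell_\theta(\eta;s,T)\le\ell_\theta(\gamma;s,T)+|D(\gamma_T)-D(\eta_T)|.$$

*Proof.* Write $\Delta=|D(\gamma_T)-D(\eta_T)|$ and $F_\theta=b_\eta-W_\theta$. On horizontal lines, $F_{-1}$ and $-F_1$ are nondecreasing and their sum is $D$. This has two consequences:

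- $|F_\theta(\eta_T)-F_\theta(\gamma_T)|\le\Delta$ for both values of $\theta$.
- $F_\theta(\gamma_s)\le F_\theta(\eta_s)$ for at least one value, namely $\theta=-1$ if $\gamma(s)\le\eta(s)$ and $\theta=1$ otherwise.

For this value of $\theta$,
$$\ell_\theta(\eta;s,T)=F_\theta(\eta_T)-F_\theta(\eta_s)\le F_\theta(\gamma_T)-F_\theta(\gamma_s)+\Delta\le\ell_\theta(\gamma;s,T)+\Delta.$$
The first and last steps are Lemma 1(a) for $b_\eta$. ∎

## 4. Counting bad boxes

Let $\alpha<\beta$ be rational and let $h>0$. Call a box $[x,x']\times[s,t]$ *$(\alpha,\beta,h)$-bad* if both of the following hold.

(i) The function $W_\beta-W_\alpha$ increases by at least $h$ along the top edge, from $(x,t)$ to $(x',t)$.

(ii) Some ray $\gamma:[s,\infty)\to\mathbb R$ with direction in $(\alpha,\beta)$ satisfies
$$\gamma(t)\in[x,x'],\qquad \ell_\alpha(\gamma;s,t)\ge h,\qquad \ell_\beta(\gamma;s,t)\ge h.$$

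We call such a ray a *witness*. It must meet the top edge, but need not stay in the box. Badness is measurable, because it is the projection of a Borel set of pairs $(\mathcal L,\gamma)$ and the probability space is complete.

Fix a box $Q$ and $h>0$. Cut $Q$ into $n^3$ rows of $n^2$ congruent closed cells each. Let $N_n$ be the number of cells that are $(-1,1,h/n)$-bad.

**Proposition 3.** *Almost surely, $N_n=O(n^3)$.*

*Proof.* Fix a time $T$ later than the top of $Q$. In each row, list the bad cells from left to right and keep the first, third, fifth, and so on. At least $N_n/2$ cells are kept. For each kept cell choose any witness $\gamma$. If the cell has top time $t$, give it the label
$$\big(\,\ell_{-1}(\gamma;t,T),\ \ \ell_1(\gamma;t,T),\ \ D(\gamma_T)\,\big)\in\mathbb R^3.$$

*Step 1: the labels lie in a bounded set that does not depend on $n$.* Let $o=(0,T)$. By Lemma 1(a) and then 1(b),
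$$\mathcal L(\gamma_t;o)-\mathcal L(\gamma_t;\gamma_T)\le b_\gamma(\gamma_T)-b_\gamma(o)\le\max_{\theta=\pm1}\big[W_\theta(\gamma_T)-W_\theta(o)\big]\le C(1+|\gamma(T)|).$$
The finite random constant $C$ depends only on the two Brownian motions $W_{\pm1}(\cdot,T)-W_{\pm1}(o)$. Since $\gamma_t\in Q$ and $\mathcal L(\cdot\,;o)$ is bounded on $Q$, (1) now bounds $|\gamma(T)|$ uniformly over all witnesses and all $n$. The labels are then bounded, by continuity of $\mathcal L$ and $W_{\pm1}$.

*Step 2: the labels of distinct kept cells are at least $h/n$ apart in the norm $\|\cdot\|_1$.* Let $\gamma$ and $\eta$ be the two witnesses.

Suppose first that the cells lie in the same row, with top time $t$. Another bad cell lies between them. Condition (i) for that cell and the monotonicity of $D$ give $|D(\gamma_t)-D(\eta_t)|\ge h/n$. By the definition of loss,
$$D(\gamma_t)=-\ell_{-1}(\gamma;t,T)+\ell_1(\gamma;t,T)+D(\gamma_T),$$
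and likewise for $\eta$. So the labels are at least $h/n$ apart.

Suppose next that the cells lie in different rows. Say the cell of $\gamma$ has top time $t$, and the cell of $\eta$ spans the times $[s',t']$ with $t\le s'$. Take $\theta$ from Lemma 2 applied on $[s',T]$. Then
$$\begin{aligned}
\frac hn+\ell_\theta(\eta;t',T)&\le\ell_\theta(\eta;s',T)&&\text{by (ii)}\\
&\le\ell_\theta(\gamma;s',T)+|D(\gamma_T)-D(\eta_T)|&&\text{by Lemma 2}\\
&\le\ell_\theta(\gamma;t,T)+|D(\gamma_T)-D(\eta_T)|&&\text{since losses are nonnegative.}
\end{aligned}$$
Again the labels are at least $h/n$ apart.

A bounded subset of $\mathbb R^3$ can contain only $O(n^3)$ points at mutual distance at least $h/n$. ∎

**Proposition 4.** *The probability $p_n$ that $Q$ is $\big(\frac{k-1}n,\frac{k+1}n,h\big)$-bad does not depend on $k\in\mathbb Z$, and $np_n\to0$.*

*Proof.* We apply the symmetries (F2). Formula (3) shows how each acts on the functions $W_\alpha$.

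- Translating a box does not change its probability of being bad. So we may assume that the top edge of $Q$ is $[0,a]\times\{0\}$.
- The shear with $c=k/n$ fixes this edge and shifts all directions by $k/n$. The correction $2c(y-x)+c^2(t-s)$ cancels in losses and in $W_\beta-W_\alpha$. So we may take $k=0$.
- Scaling divides widths by $n^2$, durations by $n^3$, and values of $\mathcal L$ and $W$ by $n$. It multiplies directions by $n$.

It follows that each of the $n^5$ cells is $(-1,1,h/n)$-bad with probability exactly $p_n$. Therefore
$$np_n=\mathbb E[N_n/n^4].$$

By Proposition 3, $N_n/n^4\to0$ almost surely, so it remains to check uniform integrability. Let $t_1,\dots,t_{n^3}$ be the top times of the rows. By (i) and the monotonicity of $D$, row $j$ has at most $\frac nh[D(a,t_j)-D(0,t_j)]$ bad cells. Hence
$$\frac{N_n}{n^4}\le\frac1{h\,n^3}\sum_{j=1}^{n^3}\big[D(a,t_j)-D(0,t_j)\big].$$
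By (F3), each summand is a difference of two Gaussian variables whose laws do not depend on $j$ or $n$. By Minkowski's inequality, $N_n/n^4$ is bounded in $L^2$. It is thus uniformly integrable, and its mean tends to $0$. ∎

## 5. Proof of the theorem

For a box $Q$, a number $h>0$ and an integer $m\ge1$, let $E_n(Q,h,m)$ be the event that $Q$ is $\big(\frac{k-1}n,\frac{k+1}n,h\big)$-bad for some integer $k$ with $|k|\le mn$. By Proposition 4,
$$\mathbb P\big(E_n(Q,h,m)\big)\le(2mn+1)\,p_n\to0.$$
Fatou's lemma and a countable union now show that the following holds almost surely:

$(*)$ For every box $Q$ with rational corners, every rational $h>0$ and every $m$, the event $E_n(Q,h,m)$ fails for infinitely many $n$.

We show that $(*)$ implies (a). Suppose that a ray $\gamma$ with direction $\xi$ is neither a $\xi-$ nor a $\xi+$ Busemann geodesic. Losses are nonnegative, additive and continuous in the time endpoints. So there are rational times $s<t$ in the domain of $\gamma$ such that
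$$\ell_{\xi-}(\gamma;s,t)>0\quad\text{and}\quad\ell_{\xi+}(\gamma;s,t)>0.\tag{5}$$

The nondecreasing function $(W_{\xi+}-W_{\xi-})(\cdot,t)$ is not constant. If it were, Lemma 1(b) would make $(W_{\xi-}-b_\gamma)(\cdot,t)$ both nonincreasing and nondecreasing, hence equal to a constant $\kappa$. Then (4) and Lemma 1(a) would give
$$W_{\xi-}(\gamma_s)=\kappa+\sup_y\{\mathcal L(\gamma_s;y,t)+b_\gamma(y,t)\}=\mathcal L(\gamma_s;\gamma_t)+W_{\xi-}(\gamma_t),$$
contrary to (5).

We can therefore choose rationals $x<\gamma(t)<x'$ such that $W_{\xi+}-W_{\xi-}$ has a positive increment from $(x,t)$ to $(x',t)$. Choose a rational $h>0$ strictly smaller than this increment and than both losses in (5). Put $Q=[x,x']\times[s,t]$, and take an integer $m>|\xi|$.

Let $k_n$ be an integer nearest to $n\xi$, so that $|k_n|\le mn$. Set $\alpha_n=(k_n-1)/n$ and $\beta_n=(k_n+1)/n$. Then $\alpha_n<\xi<\beta_n$, and both sequences tend to $\xi$. By (F4), $W_{\alpha_n}\to W_{\xi-}$ and $W_{\beta_n}\to W_{\xi+}$ at the four points $(x,t)$, $(x',t)$, $\gamma_s$ and $\gamma_t$. So for all large $n$, the box $Q$ is $(\alpha_n,\beta_n,h)$-bad with witness $\gamma|_{[s,\infty)}$. This contradicts $(*)$ and proves (a).

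By (a), among any three rays with direction $\xi$, two are Busemann geodesics of the same sign. These two coalesce by (F5), which proves (b). ∎

## References

[BGH] E. Bates, S. Ganguly, A. Hammond, *Hausdorff dimensions for shared endpoints of disjoint geodesics in the directed landscape*, Electron. J. Probab. 27 (2022).

[Bh] M. Bhatia, *Duality in the directed landscape and its applications to fractal geometry*, arXiv:2301.07704.

[BSS] O. Busani, T. Seppäläinen, E. Sorensen, *The stationary horizon and semi-infinite geodesics in the directed landscape*, Ann. Probab. 52 (2024), 1–66.

[Bu] O. Busani, *Non-existence of three non-coalescing infinite geodesics with the same direction in the directed landscape*, arXiv:2401.00513.

[C] D. Coupier, *Multiple geodesics with the same direction*, Electron. Commun. Probab. 16 (2011), 517–527.

[D] D. Dauvergne, *Wiener densities for the Airy line ensemble*, Proc. Lond. Math. Soc. (2024).

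[DOV] D. Dauvergne, J. Ortmann, B. Virág, *The directed landscape*, Acta Math. 229 (2022), 201–285.

[DP] D. Dauvergne, O. S. Pankratz, *Geodesic networks and the disjointness gap in the directed landscape*, arXiv:2602.09859.

[DZ] D. Dauvergne, L. Zhang, *Disjoint optimizers and the directed landscape*, arXiv:2102.00954.

[GZ] S. Ganguly, L. Zhang, *Fractal geometry of the space-time difference profile in the directed landscape via construction of geodesic local times*, arXiv:2204.01674.

[H] C. Hoffman, *Geodesics in first passage percolation*, Ann. Appl. Probab. 18 (2008), 1944–1969.

[JRS] C. Janjigian, F. Rassoul-Agha, T. Seppäläinen, *Geodesics with a common direction in the planar corner growth model*, arXiv:2612.13572.

[RS] F. Rassoul-Agha, M. Sweeney, *Shocks, instability, and the twenty networks of infinite geodesics in the Directed Landscape*, arXiv:2604.12963.

[RV] M. Rahman, B. Virág, *Infinite geodesics, competition interfaces and the second class particle in the scaling limit*, Ann. Inst. Henri Poincaré Probab. Stat. (2025).
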